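\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\numberwithin{equation}{section}

\newcommand{\ads}{\mathrm{AdS}_5\times\mathrm{S}^5}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\hg}{\hat g}
\newcommand{\hj}{\hat\jmath}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Pexp}{\mathrm{Pexp}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Yang-Baxter strings are Drinfeld twisted to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homogeneous Yang-Baxter deformations of the $\ads$ superstring are conjectured to be dual to twist-noncommutative gauge theories, on the grounds that both carry the same Drinfeld twisted symmetry. For a general $r$ matrix, this twist has been identified in the sigma model only at first order in the deformation. We establish it in the classical theory to all orders, for every $r$ matrix of $\alg{psu}(2,2|4)$, fermions included. The nonlocal map between deformed and undeformed strings involves a charge dependent integration constant. We show that this map is a canonical transformation if and only if the constant is the classical limit of a Drinfeld twist. The monodromy matrix is then the classical limit of $\cF_{21}M_0\cF_{12}^{-1}$. We give one such constant in closed form for all $r$ matrices at once. With it, the deformed closed string is equivalent, off shell, to the undeformed one with boundary condition $\hg(2\pi)=e^{2\eta R(Q)/T}\hg(0)$, where $Q$ is the integrated undeformed Noether charge density. This extends the familiar description of TsT transformations to all nonabelian deformations. It holds at finite deformation on an open part of phase space, and on all of it for nilpotent $r$ matrices and a large class of jordanian ones. It follows that deformed open strings end where star gauge transformations act, and that fast strings have the monodromy matrix of the twisted spin chain.
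\end{abstract}

\section{Introduction}

Much of what we know about the AdS/CFT correspondence at finite coupling is due to integrability, which makes integrable deformations of the correspondence valuable. On the string side a large supply is provided by Yang-Baxter deformations \cite{Klimcik,DMV}. The homogeneous ones \cite{KMY} are labelled by solutions of the classical Yang-Baxter equation (CYBE) on $\alg{psu}(2,2|4)$.

Van Tongeren conjectured that these strings are dual to $\mathcal N=4$ supersymmetric Yang-Mills theory (SYM) with the star product of the corresponding Drinfeld twist \cite{vT15}. The gauge theories have since been constructed for unimodular twists built from linearly realized symmetries \cite{MvT,BM1,BM2}, and spectra have been compared in examples \cite{GLZ,DM,DLM,BG}.

The basis for the conjecture is the claim that the deformed string has Drinfeld twisted symmetry. Its fields $g$ are related to undeformed fields $\hg$ by a nonlocal twist function, $g=f\hg$, which is defined up to an integration constant $Z=f(0)$. In \cite{vT15} this constant was chosen at first order in the deformation parameter $\eta$, so that the monodromy matrix looks Drinfeld twisted at that order. Whether this can be done at all orders was left open, one difficulty being that $Z$ seemed to need a separate analysis for each $r$ matrix.

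More is known in special cases. Abelian deformations are TsT transformations, and amount to boundary conditions given by an exponential of Noether charges \cite{Frolov,AAF}. A jordanian twist was found in the Schr\"odinger sigma model \cite{KMY13}. For almost abelian deformations the twist function factorizes as the Drinfeld twist does, though already there it was unclear how to express the boundary conditions through charges \cite{vT18}. For general $r$ matrices, Vicedo showed that the deformation preserves the Poisson brackets of the currents \cite{Vicedo}, which do not see $Z$. Borsato, Driezen and Miramontes solved for the twist function on shell in terms of the undeformed fields \cite{BDM}. Their solution contains free integration constants, and in the jordanian case it gives boundary conditions involving quantities without an evident Noether interpretation, see also \cite{BDNW,DM}. To our knowledge the general relation to Drinfeld twists has remained a first order statement, cf.\ \cite{DM}.

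Here we settle this question for the classical superstring, for every $r$ matrix. The idea is to fix $Z$ by asking that the map from $g$ to $\hg$ be a canonical transformation, zero modes included. Let $Q$ be the integral of the Noether charge density of $\hg$, and let $Z$ be a function of $R(Q)$. We prove three statements.
\begin{itemize}
\item[(A)] The map is canonical if and only if $Z$ solves a finite dimensional equation, eqn.~\eqref{eq:T2} below. In that case it turns the deformed action into the undeformed one, off shell.
\item[(B)] As power series, the solutions of this equation are exactly the classical limits of Drinfeld twists $\cF$ with the given $r$ matrix. The deformed monodromy matrix is the classical limit of $\cF_{21}M_0\cF_{12}^{-1}$, to all orders in $\eta$.
\item[(C)] There is a universal solution in closed form, which comes from an $r$-symmetric twist. In this gauge the deformed closed string is the undeformed string with
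\begin{equation}\label{eq:intro}
\hg(2\pi)=\exp\Big(\frac{2\eta}{T}R(Q)\Big)\,\hg(0).
\end{equation}
\end{itemize}
Statement (C) holds at finite $\eta$ whenever the holonomy of the twist function lies in a fixed neighbourhood of the identity. For a class of $r$ matrices that includes all those written down in \cite{vT15}, it holds without this restriction.

The algebraic part of our argument uses ideas from deformation quantization. Classical limits of twists are known to linearize dual Poisson-Lie groups \cite{EEM}, see \cite{AM} for a geometric treatment and \cite{Xu} for a converse in the semisimple case. Symbols of star multiplication are known to define a symplectic groupoid \cite{Karabegov}. The quantum twist behind (C) is Drinfeld's original one \cite{Drinfeld}. We derive the versions of these facts that we need. Our contribution is to show that the phase space of the string realizes these structures, and to obtain eqn.~\eqref{eq:intro} from them.

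Sections \ref{sec:model} and \ref{sec:twists} collect background on the sigma model and on twists. Section \ref{sec:main} contains the proofs of (A), (B) and (C). In section \ref{sec:jordanian} we address the range of validity and work out the jordanian case, and in section \ref{sec:gauge} we compare with the gauge theory. We end with some open problems.

\section{Homogeneous Yang-Baxter deformations in phase space}
\label{sec:model}

We first bring the deformed model to a form in which the twist function can be introduced off shell. We write $\la m,n\ra=\mathrm{sTr}(mn)$ on $\alg g=\alg{psu}(2,2|4)$, and take $g$ in the simply connected supergroup $G$.\footnote{Algebra elements are even elements of the Grassmann envelope, and tensor products and differential forms are graded. The linear algebra and calculus below hold as written in this setting, so neither fermionic fields nor fermionic terms in the $r$ matrix need separate treatment.}

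\subsection*{The deformed action}

In the conventions of \cite{vT15} the Lagrangian is
\begin{equation}\label{eq:lag}
\mathcal L_\eta(A)=-\frac T2\,P_-^{\alpha\beta}\,\big\la A_\alpha,\,d_+(1-\eta R_g d_+)^{-1}A_\beta\big\ra .
\end{equation}
Here $A=g^{-1}dg$, $R_g=\Ad_g^{-1}R\,\Ad_g$, and $P_\pm^{\alpha\beta}=\frac12(\gamma^{\alpha\beta}\pm\epsilon^{\alpha\beta})$, with $\det\gamma=-1$ and $\epsilon^{\tau\sigma}=1$. In terms of $\mathbb Z_4$ components, $d_\pm m=\pm m^{(1)}+2m^{(2)}\mp m^{(3)}$. The operator $R$ is antisymmetric and solves the CYBE,
\begin{equation}\label{eq:cybe}
[Rm,Rn]=R\big([Rm,n]+[m,Rn]\big).
\end{equation}
It will only appear in the combination
\begin{equation}
\sR=-\frac{2\eta}{T}R .
\end{equation}
As we verify in appendix \ref{app:first}, the model has the first order action
\begin{equation}\label{eq:first}
S=\int d\tau\int_0^{2\pi}d\sigma\,\Big(\la X,g^{-1}\partial_\tau g\ra-\la X,J_\tau\ra+\mathcal L_0(J)\Big),
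\end{equation}
where $X\in\alg g$ is the momentum, $J_\tau$ and $\gamma$ are auxiliary fields, and
\begin{equation}\label{eq:Jsigma}
J_\sigma=g^{-1}\partial_\sigma g-g^{-1}\sR(j)g,\qquad j=gXg^{-1}.
\end{equation}
The deformation enters through eqn.~\eqref{eq:Jsigma} only. By phase space we mean the space of smooth maps $(g,X)$ on $[0,2\pi]$, with symplectic form $\delta\Theta$, where
\begin{equation}
\Theta=\int_0^{2\pi}d\sigma\,\la X,g^{-1}\delta g\ra .
\end{equation}
Constraints are imposed by the auxiliary fields. We will choose boundary conditions later.

\subsection*{The twist function and the monodromy matrix}

By the CYBE, $\ff=\mathrm{Im}\,\sR$ is a subalgebra. Let $F$ be its simply connected group, acting on $G$ from the left. The twist function $f(\sigma)\in F$ and the field $\hg$ are defined by \cite{MY,Vicedo}
\begin{equation}\label{eq:f}
\partial_\sigma f f^{-1}=\sR(j),\qquad f(0)=Z,\qquad \hg=f^{-1}g ,
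\end{equation}
so that $J_\sigma=\hg^{-1}\partial_\sigma\hg$. We do not transform $X$, $J_\tau$ or $\gamma$. The holonomy
\begin{equation}
W=f(2\pi)f(0)^{-1}
\end{equation}
does not depend on $Z$. The Noether charges of the undeformed model, evaluated on $(\hg,X)$, are
\begin{equation}
Q=\int_0^{2\pi}d\sigma\,\hj,\qquad \hj=\hg X\hg^{-1}=f^{-1}jf .
\end{equation}
We denote the restriction of $\la Q,\cdot\,\ra$ to $\ff$ by $q\in\ff^*$. As $\sR$ is antisymmetric, $\sR(Q)$ depends only on $q$, and $q\mapsto\sR(q)\equiv\sR(Q)$ is an isomorphism from $\ff^*$ to $\ff$.

The Lax connection is the undeformed one with $A$ replaced by $J$ \cite{KMY}. Its spatial component is
\begin{equation}\label{eq:lax}
L(z)=J_\sigma^{(0)}+zJ_\sigma^{(1)}+\frac{z^2+z^{-2}}2J_\sigma^{(2)}+z^{-1}J_\sigma^{(3)}+\frac{z^2-z^{-2}}{2T}X^{(2)} .
\end{equation}
With $\Psi=\Pexp(-\int_0^{2\pi}d\sigma L)$, the deformed and undeformed monodromy matrices are $M=g(2\pi)\Psi g(0)^{-1}$ and $M_0=\hg(2\pi)\Psi\hg(0)^{-1}$. Hence
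\begin{equation}\label{eq:MfM}
M(z)=f(2\pi)\,M_0(z)\,f(0)^{-1}.
\end{equation}
Our task is to identify the two outer factors.

\section{Twisted symmetry}
\label{sec:twists}

\subsection{The symplectic group of an $r$ matrix}

We define $r\in\ff\otimes\ff$ and a nondegenerate antisymmetric form $\omega$ on $\ff$ by
\begin{equation}\label{eq:omega}
(1\otimes q)(r)=\sR(q),\qquad \omega(\sR(q),y)=q(y),\qquad y\in\ff .
\end{equation}
As matrices, $r=-\omega^{-1}$. Pairing the CYBE with a third element of $\ff$ gives $\omega([y_1,y_2],y_3)+\text{cyclic}=0$. Therefore $\omega$ extends to a right invariant symplectic form on $F$, which we also call $\omega$.

It also defines a central extension $\tilde\ff=\ff\oplus\mathbb RC$, with bracket $[y_1,y_2]+\omega(y_1,y_2)C$, on which $F$ acts by automorphisms $\Ad_k$. Let $c_0\in\tilde\ff^*$ vanish on $\ff$, with $c_0(C)=1$, and set
\begin{equation}
c(k)=c_0\circ\Ad_k,\qquad k\in F .
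\end{equation}
Directly from the definitions, for $y\in\ff$,
\begin{equation}\label{eq:c}
c(k_1k_2)=c(k_1)\circ\Ad_{k_2},\qquad dc(k)(y)=\omega(dk\,k^{-1},kyk^{-1}),\qquad c_0\circ\ad_{\sR(q)}=q .
\end{equation}
Since $\omega$ is nondegenerate, $c$ is a local diffeomorphism from $F$ to the hyperplane $c(C)=1$. Differences of its values lie in $\ff^*$.

\subsection{Drinfeld twists and their classical limits}

Let $\cU_n$ be the span of products of at most $n$ generators in the enveloping algebra $\cU$ of $\ff$. A Drinfeld twist for $r$ is a series $\cF=1+\sum_{n\geq1}\xi^n\cF^{(n)}$ in $\cU\otimes\cU$, normalized by $(\epsilon\otimes1)\cF=(1\otimes\epsilon)\cF=1$, with
\begin{equation}\label{eq:cocycle}
\cF_{12}\,(\Delta\otimes1)\cF=\cF_{23}\,(1\otimes\Delta)\cF,\qquad \cF^{(1)}_{21}-\cF^{(1)}_{12}=r .
\end{equation}
It is $r$-symmetric if $\cF^{(1)}=-r/2$. It deforms a quantum monodromy matrix $M_0$ to $\cF_{21}M_0\cF_{12}^{-1}$, where space 1 is the matrix space and space 2 the Hilbert space. On a space on which $F$ acts, with $(k\cdot\phi)(x)=\phi(k^{-1}x)$, it gives the star product $\phi\star\psi=m\circ\cF^{-1}(\phi\otimes\psi)$, where $m$ is the ordinary product.

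\paragraph{Natural twists.} Physically $\xi=i\hbar$, and the charge associated to $y\in\ff$ is the operator $\xi y$. In the classical limit $\xi\to0$ while $\xi y\to q(y)$ in the Hilbert space. For $\cF_{12}$ and $\cF_{21}$ to have such a limit we need
\begin{equation}
\cF^{(n)}\in\cU_n\otimes\cU_n .
\end{equation}
Following the terminology for star products \cite{GR}, we call series with this property \emph{natural}.

\paragraph{The classical limit.} For a series $\sum\xi^na_n$ with $a_n\in\cU_n$, replace each $\xi^na_n$ by the image of $a_n$ in $\cU_n/\cU_{n-1}$, which is a polynomial of degree $n$ in $q$. This symbol map is an algebra homomorphism to power series on $\ff^*$. Applying it in space 2 of a natural twist defines
\begin{equation}\label{eq:uv}
\cF_{12}\to u(q),\qquad\cF_{21}\to v(q).
\end{equation}
These series take values in the formal group of $\ff$, cf.\ \cite{EEM}. Indeed, $\Delta a-1\otimes a\in\cU\otimes\cU_{n-1}$ for $a\in\cU_n$. Taking the symbol of the cocycle condition in space 3 then gives $\Delta u=u\otimes u$, and taking it in space 1 gives $\Delta v=v\otimes v$.

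Rescaling $\eta$ amounts to rescaling $\xi$ in $\cF$, and $q$ in $u$ and $v$. The expansion in $q$ is thus the expansion in $\eta$, and all its orders survive the classical limit.

\section{Drinfeld twisting the string}
\label{sec:main}

\subsection{Canonical gauge fixing of the twist function}
\label{sec:A}

We need two identities, valid for any choice of $Z$. First, eqs.~\eqref{eq:f}, \eqref{eq:omega} and \eqref{eq:c} give $\partial_\sigma c(f)(y)=\omega(\sR(j),fyf^{-1})=\la\hj,y\ra$. Therefore
\begin{equation}\label{eq:charge}
c(f(\sigma))-c(f(0))=\int_0^\sigma d\sigma'\,\la\hj,\cdot\,\ra\big|_\ff ,
\end{equation}
which is the off shell counterpart of the solution in \cite{BDM}.

Second, let $\hat\Theta=\int d\sigma\la X,\hg^{-1}\delta\hg\ra$. Substituting $g=f\hg$ we get
\begin{equation}
\Theta-\hat\Theta=\int_0^{2\pi}d\sigma\,\la j,\delta ff^{-1}\ra=\int_0^{2\pi}d\sigma\,\omega(\partial_\sigma f,\delta f),
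\end{equation}
where $\omega$ is the two form on $F$. Since it is closed, two commuting variations obey
\begin{equation}
\delta_1\,\omega(\partial_\sigma f,\delta_2f)-\delta_2\,\omega(\partial_\sigma f,\delta_1f)=\partial_\sigma\,\omega(\delta_1f,\delta_2f).
\end{equation}
The symplectic forms hence differ by boundary terms only,
\begin{equation}\label{eq:sympl}
\delta\Theta-\delta\hat\Theta=f(2\pi)^*\omega-f(0)^*\omega .
\end{equation}

Now take $Z=u(q)$, where for the moment $u$ is any smooth map to $F$ with $u(0)=1$. Given $(\hg,X)$, the twist function is the solution of
\begin{equation}\label{eq:inverse}
\partial_\sigma ff^{-1}=\sR(f\hj f^{-1}),\qquad f(0)=u(q).
\end{equation}
For small $X$ this solution exists and stays near the identity, where $c$ is injective. By eqn.~\eqref{eq:charge}, $f(2\pi)$ is then also a function $v(q)$ of the charges alone, determined by
\begin{equation}\label{eq:T1}
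c(v(q))-c(u(q))=q .
\end{equation}
We can vary $q$ arbitrarily by varying $X$. So by eqn.~\eqref{eq:sympl} the transformation is canonical if and only if
\begin{equation}\label{eq:T2}
v^*\omega=u^*\omega .
\end{equation}
We call a solution $(u,v)$ of eqs.~\eqref{eq:T1} and \eqref{eq:T2} with $u(0)=v(0)=1$ a \emph{classical twist}.

\paragraph{Finite deformations.} Smallness of $X$ is not needed. By eqn.~\eqref{eq:T1}, $v(q)u(q)^{-1}=1+\sR(q)+O(q^2)$. We can therefore choose a neighbourhood $\mathcal O$ of $q=0$ on which the classical twist is defined, and which $q\mapsto vu^{-1}$ maps diffeomorphically onto an open set $\mathcal W\subset F$. Take any $(g,X)$ with $W\in\mathcal W$. Define $q'\in\mathcal O$ by $W=v(q')u(q')^{-1}$, and put $Z=u(q')$. Then $f(2\pi)=v(q')$, and eqs.~\eqref{eq:charge} and \eqref{eq:T1} show that $q'$ equals the charge $q$ of $\hg$.

This map $(g,X)\mapsto(\hg,X)$ has the smooth inverse \eqref{eq:inverse}. Its image consists of the $(\hg,X)$ with $q\in\mathcal O$ for which the solution of eqn.~\eqref{eq:inverse} exists on $[0,2\pi]$ and ends at $v(q)$. This set is open, because $c(f(2\pi))=c(v(q))$ holds automatically and $c$ is locally injective.

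Finally, $\Theta-\hat\Theta$ is closed. The kinetic terms of $g$ and $\hg$ therefore differ, locally on phase space, by a total $\tau$ derivative. The rest of the action \eqref{eq:first} is undeformed since $J_\sigma=\hg^{-1}\partial_\sigma\hg$. We have proven (A) in the following form.

\begin{quote}\em
For any classical twist, $(g,X)\mapsto(\hg,X)$ is a canonical transformation from the region $W\in\mathcal W$ onto an open subset of the undeformed phase space. It takes the deformed action to the undeformed one, and
\begin{equation}\label{eq:main}
g(0)=u(q)\hg(0),\qquad g(2\pi)=v(q)\hg(2\pi),\qquad M(z)=v(q)M_0(z)u(q)^{-1}.
\end{equation}
\end{quote}
The set $\mathcal W$ does not change under rescalings of $\eta$, while $W\to1$ as $\eta\to0$. Every point of phase space is thus covered for a finite range of $\eta$.

\subsection{From Drinfeld twists to classical twists}
\label{sec:B1}

Next we show that the classical limit \eqref{eq:uv} of a natural twist solves eqs.~\eqref{eq:T1} and \eqref{eq:T2}. We use Karabegov's idea of taking symbols of star multiplication \cite{Karabegov}, applied to functions on $F$ itself, with $F$ acting from the left. All statements here concern power series in $q$.

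Consider differential operators on $F$ of the form $\sum\xi^nD_n$, with $D_n$ of order at most $n$. Replacing $\xi y$ by $q(y)$ and setting $\xi=0$ assigns to each a symbol, which is a function of $(k,q)\in F\times\ff^*$. Under this map $\xi^{-1}[\,\cdot\,,\cdot\,]$ becomes the bracket
\begin{equation}
\{\phi,\psi\}=0,\qquad\{q(y),\phi\}=y\cdot\phi,\qquad\{q(y_1),q(y_2)\}=q([y_1,y_2]),
\end{equation}
where $\phi$ and $\psi$ are functions of $k$. This is the canonical bracket on $T^*F$. Its matrix is the inverse of $d\theta$, with $\theta=q(dk\,k^{-1})$.

Left and right star multiplication by $\phi$, say $\ell_\phi$ and $\rho_\phi$, are operators of this form. The symbol of $\ell_\phi$ is $(u(q)^{-1}\cdot\phi)(k)=\phi(u(q)k)$, and that of $\rho_\phi$ is $\phi(v(q)k)$. Associativity gives
\begin{equation}
[\ell_\phi,\ell_\psi]=\ell_{[\phi\stackrel\star,\psi]},\qquad[\rho_\phi,\rho_\psi]=-\rho_{[\phi\stackrel\star,\psi]},\qquad[\ell_\phi,\rho_\psi]=0,
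\end{equation}
where $[\phi\stackrel\star,\psi]=\xi\,m\circ r(\phi\otimes\psi)+O(\xi^2)$. Taking symbols, $(k,q)\mapsto(uk,vk)$ is a Poisson map to $F\times F$ with the right invariant bivector $r\oplus(-r)$. Both spaces are symplectic and have the same dimension, so the Jacobian is invertible and the map also relates the symplectic forms. With $r=-\omega^{-1}$,
\begin{equation}\label{eq:groupoid}
d\theta=(vk)^*\omega-(uk)^*\omega .
\end{equation}

Restricting this to $k=1$, where $\theta$ vanishes, gives eqn.~\eqref{eq:T2}. Next contract it with the generator of $k\to ke^{sy}$ at fixed $q$. This flow preserves $\theta$, so the left hand side gives $-d\big(q(kyk^{-1})\big)$. By eqn.~\eqref{eq:c} the right hand side gives $-d\big(c(vk)(y)-c(uk)(y)\big)$. Both functions vanish at $q=0$, so they are equal, and at $k=1$ this is eqn.~\eqref{eq:T1}.

\subsection{A universal twist and its boundary conditions}
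\label{sec:C}

We now compute the classical limit of Drinfeld's twist \cite{Drinfeld}, which is built from the star product on the dual of a Lie algebra \cite{Gutt}. Use $c$ as a coordinate on $F$ near the identity, let $E_y=\exp c(y)$, and define
\begin{equation}\label{eq:bch}
E_{y_1}\star E_{y_2}=\exp c\big(\xi^{-1}\log(e^{\xi y_1}e^{\xi y_2})\big),
\end{equation}
with the Baker-Campbell-Hausdorff (BCH) series of $\tilde\ff$. The definition is consistent with $c(C)=1$ because $C$ is central, and it is associative because the BCH series is.

For $n\geq1$, the $\xi^n$ term of the exponent is a Lie polynomial of degree $n+1$ that contains both $y_1$ and $y_2$, so it has degree at most $n$ in each. Hence eqn.~\eqref{eq:bch} defines a bidifferential operator whose $\xi^n$ term has order at most $n$ in each argument. Right translations act on $c$ through automorphisms of $\tilde\ff$, so this operator is right invariant. Right invariant multidifferential operators correspond one to one to elements of tensor powers of $\cU$. We conclude that $\star=m\circ\cF^{-1}$ for a unique natural series $\cF$. Associativity is its cocycle condition, and the unit $E_0=1$ gives its normalization. The BCH series also implies $\cF_{21}(\xi)=\cF_{12}(-\xi)$.

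To find $u$, differentiate eqn.~\eqref{eq:bch} in $y_1$ at zero:
\begin{equation}
c(y)\star E_{y_2}=c\Big(\frac{\ad_{\xi y_2}}{e^{\ad_{\xi y_2}}-1}\,y\Big)E_{y_2}.
\end{equation}
Set $y_2=x/\xi$ with $x\in\ff$, evaluate at $k=1$, and let $\xi\to0$. By eqn.~\eqref{eq:c}, an operator $\xi y'$ acting on $E_{x/\xi}$ produces the factor $\omega(x,y')$ there. The left hand side therefore becomes the symbol of $\ell_{c(y)}$ at $q=\omega(x,\cdot)$, which is $c(u(q))(y)$. For right multiplication the function $s/(e^s-1)$ of $s=\ad_x$ is replaced by $s/(1-e^{-s})$. This gives $c(v)=c(u)\circ e^{\ad_x}=c(ue^x)$. Altogether
\begin{equation}\label{eq:universal}
\boxed{\;c(u(q))=c_0\circ\frac{\ad_x}{e^{\ad_x}-1},\qquad v(q)=u(q)\,e^{x},\qquad x=\sR(q).\;}
\end{equation}
At first order $u=1-\frac12\sR(q)$ and $v=1+\frac12\sR(q)$, so $\cF$ is an $r$-symmetric twist for our $r$ matrix. In the normalization of \cite{vT15} we have $Q=-TQ_0$, and we recover the choice $Z=1-\eta R(Q_0)+O(\eta^2)$ made there.

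The functions \eqref{eq:universal} are analytic near $q=0$. By section \ref{sec:B1} their Taylor series solve eqs.~\eqref{eq:T1} and \eqref{eq:T2}, hence so do the functions. We can now apply section \ref{sec:A}. By eqn.~\eqref{eq:main}, $g(2\pi)=g(0)$ is equivalent to $\hg(2\pi)=v^{-1}u\,\hg(0)$, and $u^{-1}v=e^{\sR(Q)}$. This proves (C).

\begin{quote}\em
For every $r$ matrix, deformed closed strings with $W\in\mathcal W$ are canonically equivalent to undeformed strings with twisted boundary conditions, where
\begin{equation}\label{eq:bc}
\hg(2\pi)=e^{-\sR(Q)}\,\hg(0),\qquad u^{-1}M(z)\,u=e^{\sR(Q)}M_0(z).
\end{equation}
\end{quote}

In this gauge the nonabelian structure sits in $u$, which drops out of both the boundary condition and the spectral curve. Note that $Q$ itself need not be conserved, since the boundary condition breaks the symmetry. The eigenvalues of $e^{\sR(Q)}$ are conserved, since it is conjugate to $M(1)$.\footnote{The equivalence is one of variational problems, with variations that respect eqn.~\eqref{eq:bc}. The on shell twist function of \cite{MY,BDM} solves the same equation \eqref{eq:f} in $\sigma$, with a different $Z(\tau)$. On shell, our $\hg$ hence differs from the undeformed solution used there by a $\tau$ dependent global $F$ transformation.}

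\subsection{From classical twists to Drinfeld twists}

It remains to show that every formal classical twist $(u',v')$ is the limit of a natural twist. We start from the twist of section \ref{sec:C} and correct it order by order.

Suppose the limit $(u,v)$ of a natural twist $\cF$ agrees with $(u',v')$ below degree $n\geq1$ in $q$. By eqn.~\eqref{eq:T1}, the degree $n$ terms of $\log u'-\log u$ and $\log v'-\log v$ coincide. Call this term $a^b(q)t_b$, where $t_b$ is a basis of $\ff$ and $q_b=q(t_b)$. Subtract the two copies of eqn.~\eqref{eq:T2}, and keep the terms with coefficients of degree $n-1$. As $\log v-\log u=\sR(q)+O(q^2)$, this gives
\begin{equation}
0=\omega(\sR(dq),t_b)\wedge da^b=dq_b\wedge da^b .
\end{equation}
For $n=1$ there are also terms quadratic in $da$, but they cancel between $u'$ and $v'$. Hence $a^b=\partial H/\partial q_b$ for a homogeneous polynomial $H$ of degree $n+1$.

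Let $\hat H\in\cU_{n+1}$ be the symmetrization of $H$, and put $K=\xi^n\hat H$. Then $(e^{-K}\otimes e^{-K})\,\cF\,\Delta(e^K)$ is again a twist for $r$. It equals $e^{\mathcal D}\cF$, where
\begin{equation}
\mathcal D\cF=[\cF,K_1+K_2]+\cF\,(\Delta K-K_1-K_2).
\end{equation}
We have $[\cU_m,\cU_{n+1}]\subset\cU_{m+n}$ and $\Delta K-K_1-K_2\in\xi^n\,\cU_n\otimes\cU_n$. So $\mathcal D$ preserves natural series and raises the order in $\xi$ by $n$. The new twist is therefore natural, and equals $\cF+\Delta K-K_1-K_2+O(\xi^{n+1})$. The symbol of $\Delta K-K_1-K_2$ in either space is $t_b\,\partial H/\partial q_b$, so the new classical limit agrees with $(u',v')$ through degree $n$. The $n$th step leaves lower orders in $\xi$ unchanged, and the procedure converges as a power series. Together with section \ref{sec:B1} this proves (B).

\begin{quote}\em
As a power series in $\eta$, the gauge $Z=u(q)$ gives a canonical transformation if and only if $u$ is the classical limit of a natural Drinfeld twist $\cF_{12}$ for $r$. In that case $f(2\pi)$ is the limit of $\cF_{21}$, and $M$ is the limit of $\cF_{21}M_0\cF_{12}^{-1}$.
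\end{quote}

\section{Global equivalence and jordanian twists}
\label{sec:jordanian}

\subsection{Covering all of phase space}

To see how large $\mathcal W$ can be, we express the universal $Z$ through the deformed fields. In eqn.~\eqref{eq:universal} we have $W=ue^xu^{-1}=e^w$ with $w=uxu^{-1}$. Using $\Ad_u\ad_x=\ad_w\Ad_u$, the equation for $u$ becomes
\begin{equation}\label{eq:average}
c(Z^{-1})=c_0\circ\frac{e^{\ad_w}-1}{\ad_w}=\int_0^1ds\;c(e^{sw}).
\end{equation}
In the coordinates $c$, $Z^{-1}$ is the average of the one parameter curve from $1$ to $W$.\footnote{Averages of this type go back to Karasev's construction of symplectic realizations \cite{Karasev}.} This leads to a criterion.

\begin{quote}\em
Suppose that $\ff$ is solvable, that no $\ad_y$ with $y\in\ff$ has a nonzero imaginary eigenvalue, and that $c$ is injective with convex image. Then we can take $\mathcal W=F$, so that eqn.~\eqref{eq:bc} describes all deformed closed strings, at any $\eta$.
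\end{quote}

The first two conditions imply that $\exp:\ff\to F$ is a diffeomorphism \cite{Dixmier}. By the third, eqn.~\eqref{eq:average} defines $Z$, and with it $x=Z^{-1}wZ$, analytically for all $W\in F$. Conversely, $(e^{\ad_x}-1)/\ad_x$ is always invertible. Eqn.~\eqref{eq:universal} thus recovers $u$ and $W$ analytically from $x$, on the open set $\mathcal O$ where its right hand side lies in $c(F)$. So $\mathcal O$ is diffeomorphic to $F$. In particular it is connected, and eqs.~\eqref{eq:T1} and \eqref{eq:T2} extend to all of it by analyticity.

If $\ff$ has fermionic generators, the eigenvalue condition refers to bosonic $y$ acting on all of $\ff$, and the condition on $c$ to the bosonic subgroup. This suffices because a local diffeomorphism of supermanifolds is a diffeomorphism if it is bijective on bodies.

\paragraph{Nilpotent algebras} meet the criterion. Coadjoint orbits of simply connected nilpotent groups are closed and have connected stabilizers \cite{CG}. The orbit $c(F)$ is also open in the hyperplane, with discrete stabilizer. Hence $c$ is a bijection onto the hyperplane.

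\paragraph{Jordanian algebras} have the form $\ff=\mathbb R\sh\oplus V\oplus\mathbb R\se$, with
\begin{equation}
[\sh,\se]=\se,\quad[\sh,V]\subset V,\quad[V,V]\subset\mathbb R\se,\quad[V,\se]=0,\quad\omega(y_1,y_2)=\zeta^{-1}\se^*([y_1,y_2]),
\end{equation}
where $\se^*$ extracts the coefficient of $\se$, and $V$ may contain fermions. They meet the criterion if $\ad_\sh$ has no nonzero imaginary eigenvalues. Indeed, on $\ff$ we have $\zeta c(k)=\se^*\circ\Ad_k-\se^*$. For $k=e^{b\se}e^ye^{a\sh}$ and $y,y'\in V$ this reads
\begin{equation}\label{eq:cjord}
\zeta c(\se)=e^a-1,\qquad c(y')=\omega(y,e^{a\,\ad_\sh}y'),\qquad\zeta c(\sh)=-b+\tfrac12\se^*([y,[y,\sh]]).
\end{equation}
As $\omega$ is nondegenerate on $V$, we can solve uniquely for $a$, $y$ and $b$ in turn. So $c$ is a bijection onto the half space $1+\zeta c(\se)>0$.

These two classes contain every $r$ matrix used in \cite{vT15}, including those of $\kappa$-Minkowski type. Some of the corresponding backgrounds are singular. The singularities arise on eliminating $X$, and affect neither the action \eqref{eq:first} nor our map.

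\subsection{The basic jordanian deformation}

Let us check the general results directly for $V=0$, where $r=\zeta(\sh\otimes\se-\se\otimes\sh)$. We write $\sR(q)=\alpha\sh+\beta\se$, so that $\alpha=\zeta q(\se)$ and $\beta=-\zeta q(\sh)$. In the coordinates above $\omega=\zeta^{-1}da\wedge db$, and a classical twist is a solution of
\begin{equation}\label{eq:jordT}
e^{a_v}-e^{a_u}=\alpha,\qquad b_v-b_u=\beta,\qquad da_v\wedge db_v=da_u\wedge db_u .
\end{equation}
Two quantum twists are quoted in \cite{vT15}, the standard one and that of Giaquinto and Zhang \cite{GZ}. In our normalization they are
\begin{equation}
\cF_{\rm st}=e^{\sh\otimes\log(1-\zeta\xi\se)},\qquad
\cF_{\rm GZ}^{-1}=\sum_{k,l\geq0}\frac{(-1)^k}{k!\,l!}\Big(\frac{\zeta\xi}2\Big)^{k+l}\se^k\sh^{\la l\ra}\otimes\se^l\sh^{\la k\ra},
\end{equation}
with $\sh^{\la l\ra}=\sh(\sh+1)\cdots(\sh+l-1)$. The first has limits $u=(1-\alpha)^\sh$ and $v=e^{\beta\se}$. The second has $u=(1-\frac\alpha2)^\sh e^{-\beta\se/2}$ and $v=(1+\frac\alpha2)^\sh e^{\beta\se/2}$. Adding the universal solution, with $\mu(\alpha)=1/\alpha-1/(e^\alpha-1)$, we have
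\begin{center}
\begin{tabular}{lcccc}
\toprule
&$e^{a_u}$&$b_u$&$e^{a_v}$&$b_v$\\
\midrule
$\cF_{\rm st}$&$1-\alpha$&$0$&$1$&$\beta$\\[3pt]
$\cF_{\rm GZ}$&$1-\frac\alpha2$&$-\frac\beta2(1-\frac\alpha2)$&$1+\frac\alpha2$&$\frac\beta2(1+\frac\alpha2)$\\[3pt]
universal&$\frac{\alpha}{e^\alpha-1}$&$-\beta\mu(\alpha)$&$\frac{\alpha}{1-e^{-\alpha}}$&$\beta\mu(-\alpha)$\\
\bottomrule
\end{tabular}
\end{center}
Each row solves eqs.~\eqref{eq:jordT}, since $\mu(\alpha)+\mu(-\alpha)=1$. The two sides of the last equation both equal $d\alpha\wedge d\beta$ times $0$, $\frac14$ and $\mu(\alpha)\mu(-\alpha)$, respectively.

The dilation between the two ends of the string is $a_v-a_u$. In the first two rows this is the logarithm of a ratio, as in \cite{BDM,BDNW}. In the universal gauge it is the charge $\alpha$ itself. By eqs.~\eqref{eq:charge} and \eqref{eq:cjord}, the undeformed configurations that occur are exactly those with
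\begin{equation}
\frac\alpha{e^\alpha-1}+\zeta\int_0^\sigma d\sigma'\,\la\hj,\se\ra>0\qquad\text{for all }\sigma\in[0,2\pi].
\end{equation}
This always holds at both ends, so it is automatic when the density $\la\hj,\se\ra$ has a fixed sign.

\section{Star products and spin chains}
\label{sec:gauge}

The conjecture of \cite{vT15} requires the same twist to act on both sides of the duality. We can now test this to all orders in $\eta$. Fix a natural twist $\cF$, and use its classical limit $(u,v)$ for the string.

\paragraph{Open strings.} Let the ends of the string move freely on a submanifold $\Sigma\subset G$ that is preserved by $F$. For example, a brane filling $\mathrm{AdS}_5$ has this property for every $\ff\subset\alg{so}(4,2)$. Then $g$ ends on $\Sigma$ if and only if $\hg$ does. By section \ref{sec:A}, the deformed open string is canonically equivalent to the undeformed one with \emph{unchanged} boundary conditions. The deformation is visible in the position of the ends, to which gauge fields couple. Take a pointlike undeformed string at $x$ with momentum $p$, so that $q(y)=p(yx)$, where $yx$ is the vector generated by $y$ at $x$. By eqn.~\eqref{eq:main}, it corresponds to a deformed string stretching from $u(q)x$ to $v(q)x$.

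On the field theory side, take a wave $\psi=e^{iS/\hbar}$ with $p=dS$. Then $\xi y\cdot\psi=q(y)\psi$ with the same $q$, and derivatives that act on $q$ are suppressed by $\hbar$. The definition \eqref{eq:uv} therefore gives, at each order in $\eta$,
\begin{equation}
(\phi\star\psi)(x)=\big[\phi(u(q)x)+O(\hbar)\big]\psi(x),\qquad(\psi\star\phi)(x)=\psi(x)\big[\phi(v(q)x)+O(\hbar)\big].
\end{equation}
Star gauge transformations thus act on the two colour indices of $\psi$ at precisely the two ends of the string. This extends the dipole picture of constant noncommutativity \cite{SJ,BS} to any $r$ matrix with an invariant brane. Earlier brane arguments \cite{vT15,vT16,Araujo} matched the noncommutativity parameter, which is the term linear in $q$.

For the main jordanian example of \cite{vT15}, $e^{b\se}e^{a\sh}$ acts as $x^-\to e^ax^-+b$ and $x^i\to e^{a/2}x^i$. In the universal gauge, the transverse positions of the two ends then differ by the factor $e^{\zeta p_-/2}$.

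\paragraph{Closed strings.} Assume that $\ff$ lifts to $\alg{su}(2,2|4)$, as any bosonic $\ff$ does, so that we can use the fundamental representation. We disregard scalar factors in monodromy matrices. The one loop spin chain of SYM, with $N$ sites, has monodromy matrix
\begin{equation}
\mathbf M_0(\nu)=(1+\nu\,\mathbf Q_N)\cdots(1+\nu\,\mathbf Q_1),
\end{equation}
where $\nu$ is the inverse spectral parameter and $\la\mathbf Q_k,y\ra$ is $\xi y$ acting on site $k$. Up to a similarity transformation of the Hilbert space, the twisted chain has $\mathbf M=\cF_{21}\mathbf M_0\cF_{12}^{-1}$, where space 2 is the entire chain \cite{MS,DM}.\footnote{The twisted chain is known to describe the deformed gauge theory for certain abelian twists \cite{BR,GLZ}. In general this is part of the conjecture, and we do not derive it.}

Set $\xi=i/N$ and take a product of coherent states that vary continuously along the chain, with expectation values $\frac{2\pi}N\hj(2\pi k/N)$ for $\mathbf Q_k$. A term of total order $n$ in $\eta$ and $\nu$ is $N^{-n}$ times a sum, over at most $n$ site labels, of products of one site operators with bounded expectation values. Terms with fewer than $n$ distinct labels contribute $O(1/N)$. The others factorize, and involve only the symbols of the twist. Hence, order by order,
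\begin{equation}\label{eq:chain}
\lim_{N\to\infty}\la\mathbf M(\nu)\ra=v(q)\,\Pexp\Big(\nu\int_0^{2\pi}d\sigma\,\hj\Big)\,u(q)^{-1}.
\end{equation}

The corresponding strings are fast bosonic strings with the same charge density \cite{Kruczenski,KMMZ}. They have $X=X^{(2)}$, and the limit is $T\to0$ at fixed $\hg$, $X$ and $\sR$. With $z=1-T\nu/2$, eqn.~\eqref{eq:lax} becomes $L=\hg^{-1}\partial_\sigma\hg-\nu X+O(T)$, so that $M_0\to\Pexp(\nu\int d\sigma\,\hj)$. By eqn.~\eqref{eq:main}, $M$ tends to the right hand side of eqn.~\eqref{eq:chain}. In this limit the deformed string and the twisted chain have the same monodromy matrix, and hence the same spectral curve, to all orders in the deformation.

\section{Conclusions}

We have shown that the classical homogeneous Yang-Baxter deformed superstring is a Drinfeld twist of the undeformed one, to all orders and for every $r$ matrix. Requiring a canonical transformation fixes the integration constant of the twist function up to the freedom of choosing a twist, and one choice reduces every deformation to the boundary condition \eqref{eq:intro}. The proof uses only the first order form \eqref{eq:first}, so it applies equally to principal chiral models and to other symmetric and semi-symmetric spaces.

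Our results concern the classical string, and do not prove the conjectured duality. In particular they do not need unimodularity, which enters through Weyl invariance on the worldsheet \cite{BW} and through cyclicity of the star product in the gauge theory \cite{MvT,BM2}. It would be interesting to see whether it arises as the condition for our canonical transformation to be free of anomalies. For $r$ matrices outside the class of section \ref{sec:jordanian}, we have not determined how far beyond a neighbourhood of $W=1$ the equivalence extends. Finally, for diagonal abelian twists, boundary conditions of the form \eqref{eq:intro} are the starting point for the exact spectrum. One may hope that they can play this role for nonabelian twists too.

\appendix

\section{The first order action}
\label{app:first}

Treat both components of $J$ as independent, and impose eqn.~\eqref{eq:Jsigma} with a multiplier $Y$. The Lagrangian in eqn.~\eqref{eq:first} becomes
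\begin{equation}
\mathcal L_0(J)+\la X,A_\tau-J_\tau\ra+\la Y,A_\sigma-J_\sigma-\sR_gX\ra .
\end{equation}
Write $\Pi^\alpha=(X,Y)$. The transpose of $d_+$ is $d_-$, and $\sR_g$ is antisymmetric, so varying $J$ and $\Pi$ gives
\begin{equation}
\Pi^\alpha=-\frac T2\big(P_-^{\alpha\beta}d_++P_+^{\alpha\beta}d_-\big)J_\beta,\qquad\epsilon^{\alpha\beta}(A_\beta-J_\beta)=\sR_g\Pi^\alpha .
\end{equation}
The first equation says $\Pi^\alpha=-T\Lambda^\alpha$ in the notation of \cite{vT15}. We have $\epsilon=P_+-P_-$, and the images of $P_\pm$ are complementary lines. The second equation hence splits into
\begin{equation}
P_\mp^{\alpha\beta}A_\beta=(1\mp\eta R_gd_\pm)\,P_\mp^{\alpha\beta}J_\beta .
\end{equation}
Wherever eqn.~\eqref{eq:lag} is defined, this identifies $J$ as the usual deformed current.

The Lagrangian is a quadratic form in $(J,\Pi)$ plus the linear term $\la\Pi^\alpha,A_\alpha\ra$. Its stationary value is half that term,
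\begin{equation}
-\frac T4\Big(P_-^{\alpha\beta}\la A_\alpha,d_+(1-\eta R_gd_+)^{-1}A_\beta\ra+P_+^{\alpha\beta}\la A_\alpha,d_-(1+\eta R_gd_-)^{-1}A_\beta\ra\Big).
\end{equation}
The two terms are transposes of one another, and add up to eqn.~\eqref{eq:lag}. We did not integrate by parts, so the equivalence holds for open as well as closed strings.

\end{document}
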